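\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cN}{{\cal N}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cW}{{\cal W}}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\UU}{\mathbb U}
\newcommand{\pa}{\partial}

\begin{document}

\title{\bf Non-linear Realization of $\cN=8$ Supersymmetry on the Light-Cone to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct the light-cone superspace generators of classical $\cN=8$ supergravity to all orders in the gravitational coupling. The quartic supercharges and Hamiltonian are given in closed form, and all higher vertices by an explicit recursion. We prove that the full superPoincar\'e algebra closes, that the solution is unique up to canonical transformations, and that the Hamiltonian is a quadratic form of a fermionic superfield at every order, as conjectured by Ananth, Brink, Heise and Svendsen. The proof rests on a vanishing theorem for the cohomology of the free supercharges, which excludes any obstruction beyond four points. It applies to $\cN=4$ SuperYang-Mills as well.
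\end{abstract}

\section{Introduction}

On the light-cone, each of the two maximally supersymmetric theories in four dimensions is described by one chiral superfield with no auxiliary or gauge components \cite{BLN}. Part of the superPoincar\'e algebra then acts non-linearly, and the interactions can be found by demanding that the algebra close \cite{BBB}.

Ananth, Brink, Kim and Ramond \cite{ABKR} completed this program for $\cN=4$ SuperYang-Mills. They found that the dynamical supersymmetry stops at first order in the coupling, that it determines the non-linear realization of $PSU(2,2\,|\,4)$, and that the Hamiltonian is the norm of the supersymmetry variation of the superfield. Their stated goal was to do the same for $\cN=8$ supergravity \cite{CJ}, where the supersymmetry is an infinite series in the coupling $\kappa$.

Only the first terms of that series have been found. Ananth, Brink, Heise and Svendsen \cite{ABHS} reached order $\kappa^2$ by fitting an ansatz to the four-graviton vertex, and conjectured that the Hamiltonian is a quadratic form at all orders. Brink, Kim and Ramond \cite{BKR} derived the order $\kappa^2$ supersymmetry from $E_{7(7)}$. Later work gave a quartic vertex of MHV type \cite{APP}, and a quartic vertex and part of the quintic one from $E_{7(7)}$ and the kinematical symmetries \cite{AB1}. The recent paper \cite{AB2} lists the quadratic form as established through order $\kappa^2$. To our knowledge, neither the complete quintic vertex nor the boosts beyond order $\kappa$ have been obtained.

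In this paper we solve the problem at all orders, without an ansatz. The free supercharges define a differential on the space of $n$-point vertices. We show that, for vertices with few transverse derivatives, its cohomology lies in degree $n-2$. Deformations have degree one and obstructions have degree two. The only free parameter is therefore the cubic coupling, and the only possible obstruction is quartic. We show that this obstruction vanishes, and we solve the remaining equations with the help of the free conformal supersymmetries.

Several of our tools come from earlier work. The momentum superspace is that of Metsaev \cite{Met}. The order-by-order light-cone constraints for fields without supersymmetry are studied in \cite{Pon,Ser}. Cohomological treatments of maximal supersymmetry in covariant formulations appear in \cite{CNT,MS}, and Movshev and Schwarz \cite{MS} use the Borel-Weil-Bott theorem for this purpose. Our use of that theorem follows the geometric method for syzygies \cite{Wey}, and our inversion of the differential is modeled on Kostant's Laplacian \cite{Kos}.

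We first review the superfield and the free algebra. We then construct the supercharges and the boosts, and finally derive the quadratic form. The vanishing theorem is proved in Appendix A, and the explicit computations are in Appendix B.

\section{Light-Cone Formulation: Review}

\subsection{Notation}

Let $\cN$ be $4$ or $8$, and set $\nu=\cN/4-1$. We Fourier transform the chiral superfield in its three spatial coordinates and in its Grassmann coordinates. This gives a Grassmann-even function $\Phi(z)$, where
\begin{equation}
z=(\beta,\,p,\,\bar p,\,\eta^m)\ ,\qquad \beta=p^+\ ,\qquad m=1,\dots,\cN\ ,
\end{equation}
and $dz=d\beta\,d^2p\,d^{\cN}\eta$. For $\cN=4$ it also carries a gauge index, which we suppress.

From any chiral superfield $\xi$ one obtains another, $\xi^c$, by applying all $\cN$ chiral derivatives and $(\pa^+)^{-\cN/2}$ to $\bar\xi$. In momentum superspace this is complex conjugation and reflection of the momenta, followed by the transform \cite{Met}
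\begin{equation}\label{FT}
f(\eta)\ \longrightarrow\ \beta^{\cN/2}\int d^{\cN}\zeta\ e^{\zeta\cdot\eta/\beta}\,f(\zeta)\ .
\end{equation}
The ``inside-out'' constraint is $\Phi^c=\Phi$. Up to a constant, the Hermitian form of \cite{ABKR,ABHS} is
\begin{equation}\label{form}
(\,\xi\,,\,\xi'\,)=\int dz\ \beta\ \xi^c(-z)\,\xi'(z)\ .
\end{equation}

\subsection{Superfield Vertices}

A generator is a formal sum $F=F_2+F_3+\cdots$ of terms
\begin{equation}
F_n=\frac1{n!}\int dz_1\cdots dz_n\ K(z_1,\dots,z_n)\,\Phi(z_1)\cdots\Phi(z_n)\ ,
\end{equation}
and we identify $F_n$ with its symmetric kernel $K$. For $n\geq3$ we call $K$ a {\em vertex} if it is a finite sum of products of three factors:
\begin{itemize}
\item a polynomial in $p_i,\bar p_i,\eta_i$;
\item a rational function of the $\beta_i$, with poles only where a proper partial sum of the $\beta_i$ vanishes;
\item $\delta(\Sigma\beta)\,\delta(\Sigma p)\,\delta(\Sigma\bar p)$ or one of its derivatives, where $\Sigma$ sums over the legs.
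\end{itemize}
In position space these are the usual light-cone expressions, local except for $1/\pa^+$ acting on products of fields. All identities are identities of kernels at generic $\beta_i$, so zero modes play no role. The {\em transverse degree} of a vertex is its degree in $p_i,\bar p_i$, with each derivative of a transverse delta function counted as $-1$.

The classical bracket, normalized as a graded commutator, is
\begin{equation}\label{bracket}
[\,F\,,\,G\,]=\int\frac{dz}{\beta}\ \frac{\delta F}{\delta\Phi(-z)}\,\frac{\delta G}{\delta\Phi(z)}\ .
\end{equation}
On kernels it joins two vertices by one line,
\begin{equation}\label{join}
[\,K\,,\,L\,]=\sum_I\int\frac{dz}{\beta}\ K(z_I,-z)\,L(z,z_{I^c})\ ,
\end{equation}
where $I$ runs over the choices of external legs attached to $K$. The bracket of two vertices is a vertex, transverse degrees add, and the Jacobi identity holds.

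Complex conjugation, combined with $\Phi^c=\Phi$, defines $F^\dagger$. It acts on each leg of a kernel as in (\ref{FT}), and $[F,G]^\dagger=[G^\dagger,F^\dagger]$.

\section{Symmetries of the Free Theory}

\subsection{SuperPoincar\'e Algebra}

A quadratic generator is given by a one-particle operator, and its bracket with a kernel is the sum of that operator over the legs. At $x^+=0$ the kinematical generators are
\begin{equation}\label{kin}
p^+=\beta\ ,\quad p\ ,\quad \bar p\ ,\quad j^+=\beta\pa_{\bar p}\ ,\quad \bar j^+=\beta\pa_p\ ,\quad q_+^m=\eta^m\ ,\quad \bar q_{+m}=\beta\frac{\pa}{\pa\eta^m}\ ,
\end{equation}
together with $SU(\cN)$ and
\begin{equation}
j=p\pa_p-\bar p\pa_{\bar p}+\tfrac12\eta\pa_\eta-\tfrac{\cN}4\ ,\qquad j^{+-}=\beta\pa_\beta+\tfrac12\eta\pa_\eta-\tfrac{\cN}4\ .
\end{equation}
They remain quadratic in the interacting theory. The dynamical generators begin with
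\begin{gather}
Q_2^m=\frac{\bar p}{\beta}\,\eta^m\ ,\qquad \bar Q_{2\,m}=p\,\frac{\pa}{\pa\eta^m}\ ,\qquad H_2=\frac{p\bar p}{\beta}\ ,\nonumber\\
J_2=\frac p\beta\,\big(\beta\pa_\beta+\bar p\pa_{\bar p}\big)\ ,\qquad \bar J_2=\frac{\bar p}\beta\,\big(\beta\pa_\beta+p\pa_p+\eta\pa_\eta-\tfrac{\cN}2\big)\ .
\end{gather}
They satisfy $Q^\dagger=\bar Q$, $H^\dagger=H$ and $J^\dagger=-\bar J$. The only non-zero bracket among them is
\begin{equation}
[\,Q^m\,,\,\bar Q_{m'}\,]=\delta^m_{m'}\,H\ .
\end{equation}
Under $(j,j^{+-})$, the generators $Q,\bar Q,H,J$ have weights $(-\frac12,-\frac12)$, $(\frac12,-\frac12)$, $(0,-1)$ and $(1,-1)$. The bracket of any generator in (\ref{kin}) with $Q$, $\bar Q$ or $H$ is kinematical. The non-zero brackets of (\ref{kin}) with $J$ are
\begin{equation}\label{kinJ}
[\bar p,J]=-H\ ,\quad [\bar q_{+m},J]=-\bar Q_m\ ,\quad [p^+,J]=-p\ ,\quad [\bar j^+,J]=j^{+-}-j\ .
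\end{equation}

The free theory also has the kinematical conformal supersymmetries \cite{ABKR}
\begin{equation}
s_+^m=\eta^m\pa_p\ ,\qquad \bar s_{+m}=\beta\,\frac{\pa}{\pa\eta^m}\,\pa_{\bar p}=-(s_+^m)^\dagger\ .
\end{equation}
Gravitational interactions break them, and we use them only as a tool.

\subsection{Kinematical Constraints}

We call a vertex {\em invariant} if all the generators (\ref{kin}) annihilate it. The interaction terms of $Q$, $\bar Q$ and $H$ must be invariant.

The momenta and $q_+$ force an invariant vertex to be $\delta(\Sigma\beta)\delta(\Sigma p)\delta(\Sigma\bar p)\delta^{\cN}(\Sigma\eta)$ times a polynomial. The generators $j^+,\bar j^+,\bar q_+$ state that this polynomial is unchanged when $(p_i)$, $(\bar p_i)$ or $(\eta^m_i)$ is shifted by a multiple of $(\beta_i)$. Its arguments therefore lie in
\begin{equation}
\VV=\{x\in\mathbb C^n:\ \Sigma x=0\}\,/\,\mathbb C\beta\ ,\qquad r\equiv\dim\VV=n-2\ .
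\end{equation}
This space carries the non-degenerate form $\langle x,y\rangle=\sum_ix_iy_i/\beta_i$. For $a=1,\dots,r$, define
\begin{equation}\label{coords}
P_a=\frac{p_a}{\beta_a}-\frac{p_n}{\beta_n}\ ,\qquad \theta_a^m=\frac{\eta^m_a}{\beta_a}-\frac{\eta^m_n}{\beta_n}\ ,\qquad \bar P_a=\bar p_a-\frac{\beta_a}{\beta_{n-1}}\,\bar p_{n-1}\ .
\end{equation}
The $\bar P_a$ are coordinates in the basis dual to the one used for $P_a$ and $\theta_a$. From now on we omit the delta functions of invariant vertices. The free generators act as
\begin{gather}
Q_2^m=\bar P_a\theta_a^m\ ,\qquad \bar Q_{2\,m}=P_a\frac{\pa}{\pa\theta_a^m}\ ,\qquad H_2=P_a\bar P_a\ ,\nonumber\\
s_+^m=\theta_a^m\frac{\pa}{\pa P_a}\ ,\qquad \bar s_{+m}=\frac{\pa}{\pa\bar P_a}\frac{\pa}{\pa\theta_a^m}\ ,\label{reduced}\\
j=\deg P-\deg\bar P+\tfrac12\deg\theta-\tfrac14\cN r\ .\label{hel}
\end{gather}
These formulas hold in any pair of dual bases. They do not contain the $\beta_i$, so solving equations built from them creates no new poles.

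\section{Non-linear Realizations}

By a {\em realization} we mean formal series $Q,\bar Q,H,J,\bar J$ that begin with the free generators, continue with vertices, and obey all the brackets and reality conditions of Section 3.1. For $\cN=8$ we impose the dimensions of a two-derivative theory: $H$ has transverse degree two, and the other four have degree one.

It is convenient to introduce commuting ghosts $u_m$ and $v^m=(u_m)^\dagger$, and to write $\cQ=u_mQ^m+v^m\bar Q_m$. The supersymmetry algebra becomes
\begin{equation}\label{master}
[\,\cQ\,,\,\cQ\,]=2\,(u\cdot v)\,H\ .
\end{equation}

\subsection{Old Results}

For three legs, set
\begin{equation}
\PP=\beta_1p_2-\beta_2p_1\ ,\qquad \Theta^m=\beta_1\eta_2^m-\beta_2\eta_1^m\ ,\qquad b=\beta_1\beta_2\beta_3\ ,
\end{equation}
and let $\Theta^{\cN}$ denote the product of all the $\Theta^m$. Then $\langle p,\bar p\rangle=-\PP\bar\PP/b$, so that $Q_2=-\bar\PP\,\Theta/b$ and $\bar Q_2=\PP\,\pa_\Theta$. The cubic terms of \cite{BBB,Met} read
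\begin{align}
\cQ_3&=\kappa\,\PP^\nu\,(u\cdot\Theta)-\kappa'\,\bar\PP^\nu\,b^{1-\cN/2}\,(v\cdot\pa_\Theta)\,\Theta^{\cN}\ ,\label{Q3}\\
H_3&=\kappa\,\PP^{\nu+1}+\kappa'\,\bar\PP^{\nu+1}\,b^{-\cN/2}\,\Theta^{\cN}\ .\nonumber
\end{align}
They solve (\ref{master}) at three points. In each line the second term is the conjugate of the first, because (\ref{FT}) on three legs sends $\delta^{\cN}(\Sigma\eta)$ to $b^{-\cN/2}\Theta^{\cN}\delta^{\cN}(\Sigma\eta)$. Thus $\kappa'$ is $\bar\kappa$ times a phase fixed by ordering conventions, whose value we never need. For $\cN=4$ both terms are multiplied by a real, totally antisymmetric $f^{abc}$.

For $\cN=8$, covariance under $SU(8)$ and (\ref{hel}) force $Q_3^m=e(\beta)\,\PP\,\Theta^m$. The cubic boosts exist if and only if $e$ is constant. We include a short derivation of this known fact in Appendix B. Every realization therefore begins with (\ref{Q3}).

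\subsection{New Results: Supersymmetries}

Our main result is the following.

\medskip
\noindent{\bf Theorem.} {\em Let $\cN=8$.
\begin{enumerate}
\item For every $\kappa$ there is a realization with cubic term (\ref{Q3}). Its quartic supercharges are (\ref{Q4}), and its higher supercharges are given by (\ref{odd}) and (\ref{even}).
\item Every realization is obtained from one of these by a real canonical transformation that commutes with the kinematical generators.
\item In every realization, the Hamiltonian is the quadratic form (\ref{square}).
\end{enumerate}}
\medskip

We construct the supercharges here, the boosts in Section 4.3, and the quadratic form in Section 5.

The $n$-point part of (\ref{master}) is
\begin{equation}\label{order}
D\,\cQ_n+\cO_n=(u\cdot v)\,H_n\ ,\qquad \cO_n=\frac12\sum_{a=3}^{n-1}\,[\,\cQ_a\,,\,\cQ_{n+2-a}\,]\ ,
\end{equation}
where
\begin{equation}
D=D_u+D_v\ ,\qquad D_u=u_m\bar P_a\theta_a^m\ ,\qquad D_v=v^mP_a\frac{\pa}{\pa\theta_a^m}\ .
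\end{equation}
From here on, $\equiv$ denotes equality modulo $u\cdot v$, so that $D^2\equiv0$. A {\em cochain} is an $SU(\cN)$-invariant polynomial in $u,v$, taken modulo $u\cdot v$, whose coefficients are invariant $n$-point vertices. Its {\em ghost number} is its degree in $u,v$. In Appendix A we prove the following statement.

\medskip
\noindent{\bf Vanishing theorem.} {\em Let $C$ be an $n$-point cochain of ghost number $g\neq n-2$ and transverse degree at most $\cN-2$. If $DC\equiv0$, then $C\equiv DC'$ for some cochain $C'$. In particular, $C=0$ if $g=0$.}
\medskip

Since $D$ is homogeneous and commutes with permutations of the legs, $C'$ can be chosen symmetric and with the weights implied by those of $C$.

\medskip
\noindent{\bf Existence.} Suppose that (\ref{order}) holds below $n$ points. Then $\cO_n$ is a cochain of ghost number two and transverse degree two. The Jacobi identity $[\cQ,[\cQ,\cQ]]=0$, applied to the truncated series, gives $D\cO_n\equiv0$. For $n\geq5$ the vanishing theorem supplies $\cQ_n$, and (\ref{order}) then defines $H_n$.

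The case $n=4$ needs a computation. Define
\begin{equation}
\ell_{ij}(x)=\beta_ix_j-\beta_jx_i\ ,\qquad \beta_{ij}=\beta_i+\beta_j\ ,\qquad b_{ij}=-\beta_i\beta_j\beta_{ij}\ .
\end{equation}
There are six channels $(ij|kl)$, one for each pair $\{i,j\}$, and we write them so that $(ijkl)$ is an even permutation. In each channel we use the dual coordinates
\begin{equation}\label{chan}
\begin{aligned}
P_1&=\ell_{ij}(p)\ ,&\theta_1&=\ell_{ij}(\eta)\ ,&\bar P_1&=-\ell_{ij}(\bar p)/b_{ij}\ ,\\
P_2&=\ell_{kl}(p)\ ,&\theta_2&=\ell_{kl}(\eta)\ ,&\bar P_2&=-\ell_{kl}(\bar p)/b_{kl}\ ,
\end{aligned}
\end{equation}
and the abbreviations
\begin{equation}\label{sigma}
U_a=u\cdot\theta_a\ ,\qquad V_a=v\cdot\frac{\pa}{\pa\theta_a}\ ,\qquad \prod_{m=1}^{\cN}(\theta_2^m+t\,\theta_1^m)=\sum_ct^c\,\sigma_c\ .
\end{equation}
In Appendix B we verify that (\ref{order}) is solved by
\begin{equation}\label{Q4}
\cQ_4=\frac{\kappa\kappa'}{42}\sum_{(ij|kl)}\frac{U_1\,(6\bar P_2\sigma_1+\bar P_1\sigma_2)+V_2\,(6P_1\sigma_1-P_2\sigma_2)}{\beta_{ij}\,b_{kl}^{\,2}}\ .
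\end{equation}
Hence (\ref{master}) has a solution to all orders. The Jacobi identity then also gives $[\cQ,H]=0$.

\medskip
\noindent{\bf Normalization and reality.} For $n\geq4$, two solutions $\cQ_n$ of (\ref{order}) differ by a closed cochain of ghost number one. By the vanishing theorem the difference is $DG$, where $G$ has no ghosts and no transverse momenta. To remove this freedom, define
\begin{equation}
S_u=\bar s_{+m}\frac{\pa}{\pa u_m}\ ,\qquad S_v=s_+^m\frac{\pa}{\pa v^m}\ .
\end{equation}
From (\ref{reduced}) we find $(S_u+S_v)DG=8r\,G$. Exactly one solution therefore satisfies
\begin{equation}\label{gauge}
(S_u+S_v)\,\cQ_n=0\ ,
\end{equation}
and we choose it at each order. The quartic term (\ref{Q4}) obeys this condition. Conjugation preserves both (\ref{order}) and (\ref{gauge}), so $\cQ_n^\dagger=\cQ_n$ by induction.

\medskip
\noindent{\bf The recursion.} Split $\cO_n=\cO^{uu}+\cO^{uv}+\cO^{vv}$ according to its ghosts, and let $\Pi=1-\frac18(u\cdot v)\,\pa_u\!\cdot\pa_v$ remove the trace of $\cO^{uv}$. In Appendix B we compute the solution that obeys (\ref{gauge}). For odd $n=2s+3\geq5$, it is
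\begin{equation}\label{odd}
\cQ_n=-\frac1{9s}\,\big(S_u\cO^{uu}+S_v\cO^{vv}\big)\ .
\end{equation}
For even $n=2s+2\geq6$, it is
\begin{equation}\label{even}
\begin{split}
\cQ_n=&-\frac{(17s-8-S_uD_u)\,S_u\cO^{uu}+(17s-8-S_vD_v)\,S_v\cO^{vv}}{72\,s\,(s-1)}\\
&-\frac{(D_u-D_v)\,S_uS_v\,\Pi\,\cO^{uv}}{126\,s^2}\ .
\end{split}
\end{equation}
For instance, the complete quintic supercharge is
\begin{equation}
u_mQ^m_5=-\tfrac19\,S_u\,[\,u\cdot Q_3\,,\,u\cdot Q_4\,]\ .
\end{equation}

\medskip
\noindent{\bf Uniqueness.} Let $\cQ'$ be another real solution with the same cubic term, and suppose that it first differs from $\cQ$ at $n\geq4$ points. Then $\cQ'_n-\cQ_n=DG$, where $G$ commutes with all the kinematical generators and has transverse degree zero. Reality gives $D(G+G^\dagger)=0$, so $G^\dagger=-G$ by the vanishing theorem.

The real canonical transformation $\exp[G,\,\cdot\,]$ changes $\cQ'_n$ by $-DG$ and leaves the lower terms alone. Repeating this step order by order carries $\cQ'$ into $\cQ$.

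\subsection{New Results: Boosts}

We construct $J$ by induction, and set $\bar J=-J^\dagger$. The cubic term is given in Appendix B. Let $n\geq4$, and suppose that the brackets of $J$ with the kinematical generators and with $\cQ$ are correct below $n$ points.

By (\ref{kinJ}), the new vertex must satisfy $\bar p\,J_n=-H_n$ and $\bar q_{+m}J_n=-\bar Q_{n\,m}$, and the other generators in (\ref{kin}) must annihilate it. With all delta functions restored and the coordinates (\ref{coords}), one solution is the symmetrization of
\begin{equation}\label{J0}
J_n^0=\delta(\Sigma\beta)\,\delta(\Sigma p)\,\delta^{\cN}(\Sigma\eta)\Big\{\delta'(\Sigma\bar p)\,H_n-\delta(\Sigma\bar p)\,\frac{\eta_n^m}{\beta_n}\,\bar Q_{n\,m}\Big\}\ .
\end{equation}
It is an $SU(\cN)$ singlet with the right weights and transverse degree.

Put $J=J_2+\dots+J_{n-1}+J^0_n$, and let ${\cal E}_n$ be the $n$-point part of $[J,\cQ]$. For any generator $x$ in (\ref{kin}),
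\begin{equation}\label{defect}
[\,x\,,[J,\cQ]\,]=[\,[x,J]\,,\cQ\,]+[\,J\,,[x,\cQ]\,]\ .
\end{equation}
Through $n$ points, $[x,J]$ is a combination of kinematical generators, $\bar Q$ and $H$, while $[x,\cQ]$ is kinematical. Both terms on the right are thus brackets that we have already realized. Their sum is the same as in the free algebra, namely zero. So ${\cal E}_n$ is a cochain, of ghost number one and transverse degree two.

Next, (\ref{master}) gives
\begin{equation}
[\,\cQ\,,[J,\cQ]\,]=(u\cdot v)\,[J,H]\ .
\end{equation}
Since $[J,\cQ]$ vanishes below $n$ points, this says that $D{\cal E}_n\equiv0$. The vanishing theorem yields ${\cal E}_n=DJ_n^1$ with $J^1_n$ invariant. Then $J_n=J_n^0+J_n^1$ satisfies $[J,\cQ]=0$ through $n$ points, which completes the induction. The relation $[J,H]=0$ follows from (\ref{master}).

It remains to check $[J,\bar J]=0$. This bracket commutes with $\cQ$ by the Jacobi identity, and with the generators (\ref{kin}) by the argument used for (\ref{defect}). Its lowest term would be a closed cochain of ghost number zero and transverse degree two, so it vanishes. The same reasoning, applied to the difference of two candidates, shows that $\cQ$ determines $J$ uniquely.

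This proves parts 1 and 2 of the Theorem. The boosts played no part in the choice of $\cQ_n$ for $n\geq4$. Thus, once the cubic vertex is given, supersymmetry and the kinematical symmetries imply Lorentz invariance.

\subsection{The Yang-Mills Case}

For $\cN=4$ the coupling is dimensionless, and $\cQ_n$ has transverse degree $3-n$. The series therefore ends at $n=3$, as found in \cite{ABKR}, and the only condition left is $\cO_4\equiv0$. In Appendix B we show that this holds if and only if $f^{abc}$ satisfies the Jacobi identity. The cochains of Section 4.3 now have transverse degree at most one, so the construction of the boosts applies unchanged.

\section{Hamiltonian as a Quadratic Form}

Let $\cW_m=[\bar Q_m,\Phi]$ be the full dynamical supersymmetry variation of the superfield. By (\ref{bracket}), $[F,\Phi(z)]=\beta^{-1}\,\delta F/\delta\Phi(-z)$. Inserting this twice in (\ref{bracket}), we obtain
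\begin{equation}
[\,F\,,\,G\,]=\int dz\ \beta\ [F,\Phi(-z)]\ [G,\Phi(z)]\ .
\end{equation}
Take $F=Q^m$ and $G=\bar Q_m$, with no sum over $m$. The left side is $H$. Since $\bar Q^\dagger=Q$ and $\Phi^c=\Phi$, the superfield $[Q^m,\Phi]$ is $\cW_m^c$ up to a conventional phase. Comparison with (\ref{form}) gives
\begin{equation}\label{square}
H=c\,(\,\cW_m\,,\,\cW_m\,)\qquad\mbox{for each }m\ .
\end{equation}
The constant $c$ depends only on conventions and is fixed by the free theory. This proves part 3 of the Theorem, and summing over $m$ gives the form conjectured in \cite{ABHS}. The step is short because we work with generators, whose bracket is $H$ itself. Its essential input is the existence of supercharges that satisfy (\ref{master}).

The vertices of $H$ follow from (\ref{order}):
\begin{equation}\label{Hn}
H_n=\tfrac18\,\pa_u\!\cdot\pa_v\,\big(D\cQ_n+\cO_n\big)\ .
\end{equation}
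In particular, the complete quartic Hamiltonian is
\begin{equation}\label{H4}
H_4=\frac{\kappa\kappa'}{56}\sum_{(ij|kl)}\frac{21\,P_1\bar P_2\,\sigma_1+3\,(P_1\bar P_1-P_2\bar P_2)\,\sigma_2-P_2\bar P_1\,\sigma_3}{\beta_{ij}\,b_{kl}^{\,2}}\ .
\end{equation}

Equation (\ref{square}) also holds for $\cN=4$. Moreover, two invariant $SU(4)$-singlet Hamiltonians of the same dimension that commute with $\cQ$ and have the same free term are equal. Indeed, the lowest term of their difference is a closed cochain of ghost number zero and transverse degree at most one. The supersymmetric Hamiltonian of the gauge-fixed action is therefore the quadratic form, for every gauge algebra. In \cite{ABKR} the quartic part of this statement was checked in components.

\section{Conclusions}

We have extended the algebraic construction of \cite{ABKR} from $\cN=4$ SuperYang-Mills to $\cN=8$ supergravity, at all orders in the coupling. The cubic vertex fixes the theory, a single four-point computation guarantees its consistency, and the remaining vertices follow by differentiation and multiplication.

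Our results are classical, and concern formal power series at generic $p^+$. We have not gauge-fixed the covariant action of \cite{CJ}. The link to that action is part 2 of the Theorem: any canonical light-cone form of it, with linear kinematical symmetries and vertices as in Section 2.2, is equivalent to the one given here.

The vanishing theorem also restricts higher-derivative corrections. A first-order $SU(8)$-invariant deformation that begins at four or more points is trivial if its supercharges contain at most six transverse derivatives. No use of the boosts is needed for this conclusion.

Two natural problems remain. One is to construct the $E_{7(7)}$ generators to all orders, which requires control of the zero modes. The other is to decide whether the quadratic form survives quantization, as suggested in \cite{ABKR}.

\appendix
\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
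\section*{APPENDIX A : The Vanishing Theorem}

By (\ref{reduced}), the functions of $\beta_i$ and any gauge indices are spectators. We may therefore work with constant coefficients, in the complex
\begin{equation}
\mathbb C[u,v]/(u\cdot v)\ \otimes\ \mathbb C[P,\bar P]\ \otimes\ \Lambda(\mathbb C^r\otimes\UU)\ .
\end{equation}
Here $\UU=\mathbb C^{\cN}$ carries the index of $\theta^m$, and $\Lambda$ denotes the Grassmann algebra. The differential commutes with $GL(\cN)$, so we may take $SU(\cN)$ invariants after computing the cohomology. It also preserves the two integers
\begin{equation}
t=\deg\bar P-\deg u\ ,\qquad t'=\deg P-\deg v\ .
\end{equation}
We fix them and grade the complex by the transverse degree $d$. The ghost number is then $g=d-t-t'$. A cochain with $d\leq\cN-2$ has $t,t'\leq\cN-2$, and we assume these bounds below.

\subsection*{The complex as sections of vector bundles}

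Let ${\cal F}$ be the variety of flags $L\subset K\subset\UU$, where $L$ is the line spanned by $u$ and $K$ is the hyperplane annihilated by $v$. It is the hypersurface $u\cdot v=0$ in $\mathbb{CP}^{\cN-1}\times\mathbb{CP}^{\cN-1}$. Write $M=K/L$ and $O(a,a')=L^{-a}\otimes(\UU/K)^{a'}$.

On $\mathbb{CP}^{\cN-1}$, a line bundle of degree at least $1-\cN$ has no higher cohomology. Combining this with the exact sequence
\begin{equation}
0\to O(a-1,a'-1)\xrightarrow{\ u\cdot v\ }O(a,a')\to O(a,a')|_{\cal F}\to0\ ,
\end{equation}
we see that $O(a,a')$ has no higher cohomology on ${\cal F}$ when $a,a'\geq2-\cN$. Its sections are then the polynomials of bidegree $(a,a')$ in $u,v$, modulo $u\cdot v$.

Our complex thus consists of the global sections of
\begin{equation}
{\cal C}^d=\bigoplus_{l+l'=d}O(l-t,\,l'-t')\otimes\mathbb C[\bar P]_l\otimes\mathbb C[P]_{l'}\otimes\Lambda(\mathbb C^r\otimes\UU)\ ,\qquad d\geq0\ .
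\end{equation}
By the bounds on $t$ and $t'$, none of these bundles has higher cohomology.

\subsection*{Exactness in each fiber}

The group $GL(\cN)$ is transitive on ${\cal F}$, so it suffices to consider $u=(1,0,\dots,0)$ and $v=(0,\dots,0,1)$. There
\begin{equation}
D=\bar P_a\,\theta^1_a+P_a\,\frac{\pa}{\pa\theta_a^{\cN}}\ .
\end{equation}
This is the tensor product of two Koszul complexes. It is exact for $d>0$. Its kernel at $d=0$ consists of $\theta_1^1\cdots\theta^1_r$ times the polynomials in $\theta^m_a$ with $1<m<\cN$. Hence ${\cal C}^\bullet$ is a resolution of the bundle
\begin{equation}
{\cal K}=(\UU/K)^{-t'}\otimes\Lambda(\mathbb C^r\otimes M)\otimes L^{r+t}\ .
\end{equation}
Since the ${\cal C}^d$ have no higher cohomology, the cohomology of $D$ in degree $d$ is $H^d({\cal F},{\cal K})$.

\subsection*{Bott's theorem}

The bundle $\Lambda(\mathbb C^r\otimes M)$ is a direct sum of Schur functors $S_\mu M$, where $\mu$ is a partition with at most $\cN-2$ parts. We apply the following form of Bott's theorem \cite{Bott}; see Chapter 4 of \cite{Wey}.

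\begin{quote}
Let $\alpha=(a,\mu_1,\dots,\mu_{\cN-2},a')$ and $\rho=(\cN-1,\dots,1,0)$. If $\alpha+\rho$ has two equal entries, then $(\UU/K)^a\otimes S_\mu M\otimes L^{a'}$ has no cohomology. Otherwise its cohomology lies in one degree, equal to the number of pairs of entries of $\alpha+\rho$ that are in increasing order. It is the irreducible $GL(\cN)$ module whose highest weight is the decreasing rearrangement of $\alpha+\rho$, minus $\rho$.
\end{quote}

In our case $\alpha=(-t',\mu,r+t)$. An $SU(\cN)$ singlet has highest weight $(s,\dots,s)$ for some integer $s$. It can occur only if $\alpha+\rho$ is a permutation of $(s+\cN-1,\dots,s)$.

The middle entries of $\alpha+\rho$ are already decreasing. The first entry, $\cN-1-t'$, is smaller than exactly $A=s+t'$ other entries. The last entry, $r+t$, is larger than exactly $B=r+t-s$ other entries. There are two cases.
\begin{itemize}
\item If the first entry exceeds the last, then $d=A+B=r+t+t'$. This means that $g=r=n-2$.
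\item If the first entry is smaller than the last, then $A+B\geq\cN$, and one pair has been counted twice. Thus $d=A+B-1\geq\cN-1$.
\end{itemize}
The second case is excluded when $d\leq\cN-2$, and the theorem follows.

\renewcommand{\theequation}{B-\arabic{equation}}
\setcounter{equation}{0}
\section*{APPENDIX B : Mathematical Details}

\subsection*{The cubic boosts}

The two terms of (\ref{Q3}) have different Grassmann degrees and are conjugate to each other. It is therefore enough to construct both $J_3$ and $\bar J_3$ for the first term. We allow it the more general form $\cQ_3=e(\beta)\,\PP^\nu(u\cdot\Theta)$, for which $H_3=e\,\PP^{\nu+1}$.

Take $J_3^0$ from (\ref{J0}); only its first term is present. Omitting the factor $\delta(\Sigma\beta)\delta(\Sigma p)\delta^{\cN}(\Sigma\eta)$, we find
\begin{equation}
\begin{split}
{\cal E}_3=J_2\cQ_3-\cQ_2J^0_3=\PP^\nu u_m\Big\{&e\sum_i\frac{\bar p_i}{\beta_i}\,(\Theta^mp_i-\PP\,\eta_i^m)\ \delta'(\Sigma\bar p)\\
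&+\Big[e\,(p_1\eta_2^m-p_2\eta^m_1)+\Theta^m\sum_ip_i\frac{\pa e}{\pa\beta_i}\Big]\delta(\Sigma\bar p)\Big\}\ .
\end{split}
\end{equation}
On the support of the omitted delta functions,
\begin{equation}
\Theta^mp_i-\PP\,\eta_i^m=\beta_i\,(p_1\eta_2^m-p_2\eta_1^m)\ ,\qquad i=1,2,3\ .
\end{equation}
Since $x\,\delta'(x)=-\delta(x)$, only the derivative of $e$ survives. It cannot be canceled by an invariant addition to $J_3$, because $D_u$ contains a factor $\bar\PP$. So $J_3$ exists if and only if $e$ is constant.

For $\bar J$ we start from the conjugate of (\ref{J0}). The defect is a cochain, by (\ref{defect}). It has Grassmann degree one and transverse degree $\nu+1$, and its helicity (\ref{hel}) forces the form $e'(\beta)\,\PP^\nu\bar\PP\,(u\cdot\Theta)$. This equals $D(-b\,e'\,\PP^\nu)$, so it can always be removed.

\subsection*{Four-point identities}

For four legs $\VV$ is two-dimensional. Let $\epsilon(x,y)$ be the determinant of the first three components of $\beta$, $x$ and $y$. It is a two-form on $\VV$ that changes sign under odd permutations of the legs. We also set $\gamma(x)=\langle x,x\rangle$ and $\gamma_{ij}=-\ell_{ij}^2/b_{ij}$.

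\medskip
\noindent\underline{\bf Identity 1}
\begin{equation}\label{id1}
\ell_{ij}\wedge\ell_{kl}=\beta_{ij}\,\epsilon\ ,\qquad \gamma_{ij}+\gamma_{kl}=\gamma\ ,\qquad \ell_{12}\ell_{34}+\ell_{23}\ell_{14}+\ell_{31}\ell_{24}=0\ .
\end{equation}
The first relation is checked for $(12|34)$ on the vectors $(1,0,0,-1)$ and $(0,0,1,-1)$. For the second, add the three-point forms of the two vertices in the channel; the contributions of the internal line cancel. This relation shows that (\ref{chan}) are dual coordinates. The third is the Pl\"ucker relation.

\medskip
\noindent\underline{\bf Identity 2}
\begin{equation}\label{id2}
\sum_{(ij|kl)}\beta_{ij}\,\gamma_{kl}^2=0\ .
\end{equation}
Pair the channel $(ij|kl)$ with $(kl|ij)$, and use $\beta_{kl}=-\beta_{ij}$. By Identity 1, the pair contributes $-\gamma\,(\beta_{ij}\gamma_{ij}+\beta_{kl}\gamma_{kl})$. The sum is then $-\gamma$ times
\begin{equation}
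\sum_{i<j}\frac{\ell_{ij}(x)^2}{\beta_i\beta_j}=(\Sigma\beta)\sum_i\frac{x_i^2}{\beta_i}-(\Sigma x)^2=0\ .
\end{equation}

\medskip
\noindent\underline{\bf Identity 3}

\smallskip
\noindent Let $\tau_c=U_1V_2\sigma_c$. There is a linear map $T$ on binary forms of degree $\cN-2$, the same for all channels, such that
\begin{equation}\label{id3}
\tau_c\equiv\beta_{ij}\binom{\cN-2}{c}\,T\big(\ell_{ij}^{\,c}\,\ell_{kl}^{\,\cN-2-c}\big)\ .
\end{equation}
To see this, take linear forms $a,\ell$ on $\VV$ and consider
\begin{equation}
\big(u\cdot a(\eta)\big)\ \sum_m(-1)^{m-1}v^m\prod_{m'\neq m}\ell(\eta^{m'})\ .
\end{equation}
This is linear in $a$ and of degree $\cN-1$ in $\ell$. At $a=\ell$ it is a multiple of $u\cdot v$. Modulo $u\cdot v$ it is therefore $(a\wedge\ell)/\epsilon$ times a polynomial of degree $\cN-2$ in $\ell$, which we write as $T(\ell^{\cN-2})$. Setting $a=\ell_{ij}$ and $\ell=\ell_{kl}+t\,\ell_{ij}$ gives (\ref{id3}).

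\subsection*{Explicit proof of the quartic equation}

From (\ref{join}) and (\ref{Q3}), for $\cN=8$,
\begin{equation}
\cO_4^{uu}=\frac{\kappa^2}2\sum_{(ij|kl)}\frac{P_1P_2\,U_1U_2}{\beta_{ij}}\ ,\qquad \cO^{uv}_4=\sum_{(ij|kl)}w\,P_1\bar P_2\,\tau_0\ ,\qquad w=\frac{\kappa\kappa'}{\beta_{ij}\,b_{kl}^{\,2}}\ .
\end{equation}
By Identity 1, $U_1U_2/\beta_{ij}=\frac12\epsilon(u\cdot\eta,u\cdot\eta)$ in every channel. The Pl\"ucker relation then gives $\cO_4^{uu}=0$, and $\cO_4^{vv}=0$ follows by conjugation.

The product in (\ref{sigma}) is annihilated by $U_2+tU_1$ and by $V_1-tV_2$. Thus
\begin{equation}
U_2\sigma_c=-U_1\sigma_{c-1}\ ,\qquad V_1\sigma_c=V_2\sigma_{c-1}\ .
\end{equation}
All the $U_a$ and $V_a$ anticommute modulo $u\cdot v$, and $D=\bar P_aU_a+P_aV_a$. It follows that
\begin{equation}
D(U_1\sigma_c)\equiv-P_1\tau_{c-1}-P_2\tau_c\ ,\qquad D(V_2\sigma_c)\equiv\bar P_1\tau_c-\bar P_2\tau_{c-1}\ .
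\end{equation}
Applying these rules to (\ref{Q4}), we obtain
\begin{equation}
D\cQ_4+\cO_4\equiv\frac57\sum_{(ij|kl)}w\,\Big\{P_1\bar P_2\,\tau_0+\frac16(P_1\bar P_1-P_2\bar P_2)\,\tau_1-\frac1{15}P_2\bar P_1\,\tau_2\Big\}\ .
\end{equation}
By Identity 3, the expression in braces is
\begin{equation}
\beta_{ij}\,T\Big(\ell_{kl}^{\,4}\,(P_1\ell_{kl}-P_2\ell_{ij})\,(\bar P_1\ell_{ij}+\bar P_2\ell_{kl})\Big)=\beta_{ij}^2\,T\Big(\ell_{kl}^{\,4}\ \epsilon(p,\cdot)\,\langle\bar p,\cdot\rangle\Big)\ .
\end{equation}
Hence
\begin{equation}
D\cQ_4+\cO_4\equiv\frac57\,\kappa\kappa'\ T\Big(\epsilon(p,\cdot)\,\langle\bar p,\cdot\rangle\sum_{(ij|kl)}\beta_{ij}\gamma_{kl}^2\Big)\ ,
\end{equation}
which vanishes by Identity 2.

To check (\ref{gauge}) and (\ref{H4}), let $E_{ab}=\theta_a^m\,\pa/\pa\theta_b^m$. Then
\begin{equation}
E_{11}\sigma_c=c\,\sigma_c\ ,\qquad E_{22}\sigma_c=(8-c)\,\sigma_c\ ,\qquad E_{12}\sigma_c=(c+1)\,\sigma_{c+1}\ .
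\end{equation}
On the numerator of (\ref{Q4}), $S_u$ gives $-6\sigma_2$ and $S_v$ gives $+6\sigma_2$, so (\ref{gauge}) holds. In each channel, the traces $\pa_u\!\cdot\pa_v$ of $\cO_4$, $D_v\cQ_4$ and $D_u\cQ_4$ are $w$ times, respectively,
\begin{gather}
P_1\bar P_2\sigma_1\ ,\qquad P_1\bar P_2\sigma_1+\tfrac17(P_1\bar P_1-2P_2\bar P_2)\sigma_2-\tfrac1{14}P_2\bar P_1\sigma_3\ ,\nonumber\\
P_1\bar P_2\sigma_1+\tfrac17(2P_1\bar P_1-P_2\bar P_2)\sigma_2-\tfrac1{14}P_2\bar P_1\sigma_3\ .
\end{gather}
Their sum, divided by eight, gives (\ref{H4}).

For $\cN=4$, let $a_i$ be the gauge index of leg $i$, and set
\begin{equation}
{\cal J}=f^{a_1a_2e}f^{a_3a_4e}+f^{a_2a_3e}f^{a_1a_4e}+f^{a_3a_1e}f^{a_2a_4e}\ .
\end{equation}
Identities 1 and 3 give
\begin{equation}
\cO_4^{uu}=\tfrac12\kappa^2{\cal J}\,\epsilon(u\cdot\eta,u\cdot\eta)\ ,\qquad \cO_4^{uv}\equiv\kappa\kappa'\!\!\sum_{(ij|kl)}\!f^{a_ia_je}f^{a_ka_le}\,T(\gamma_{kl})=\kappa\kappa'{\cal J}\,T(\gamma)\ .
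\end{equation}
So $\cO_4\equiv0$ if and only if ${\cal J}=0$.

\subsection*{Derivation of the recursion}

Let $\cN=8$ and $n\geq5$. We know that a solution obeying (\ref{gauge}) exists, and only need to compute it. Write it as $\cQ_n=X+Y$, with $X$ linear in $u$ and $Y$ linear in $v$. Equation (\ref{order}) becomes
\begin{equation}\label{three}
D_uX=-\cO^{uu}\ ,\qquad D_vY=-\cO^{vv}\ ,\qquad D_vX+D_uY\equiv-\cO^{uv}\ .
\end{equation}
By $SU(8)$ invariance, $X$ has degree $8s+1$ in $\theta$ for some $s$. By (\ref{hel}), either $r=2s+1$ and $X$ is linear in $P$, or $r=2s$ and $X$ is linear in $\bar P$. The exchange $u\leftrightarrow v$, $P\leftrightarrow\bar P$, $\theta\leftrightarrow\pa/\pa\theta$ turns each statement about $X$ into one about $Y$.

On polynomials of degree $k$ in $u$ and $l$ in $\bar P$, the canonical commutation relations give
\begin{equation}
\{D_u,S_u\}=(8+k)(r+l)-\deg\theta-{\sf E}-\theta_a^m\frac{\pa}{\pa\theta_a^{m'}}\,u_m\frac{\pa}{\pa u_{m'}}\ ,\qquad {\sf E}=E_{ab}\,\bar P_a\frac{\pa}{\pa\bar P_b}\ .
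\end{equation}
Consider an $SU(8)$ invariant without $v$, of degree $8s+k$ in $\theta$. On it, $\theta_a^m\,\pa/\pa\theta_a^{m'}$ acts as $u_{m'}\,\pa/\pa u_m+s\,\delta^m_{m'}$. The last term above is then $k(7+k+s)$, and
\begin{equation}\label{lap}
\{D_u,S_u\}=(8+k)(r+l-s-k)-{\sf E}\ .
\end{equation}

\medskip
\noindent\underline{\bf Odd $n$}

\smallskip
\noindent Here $k=1$, $l=0$ and $S_uX=0$. Equation (\ref{lap}) gives $S_uD_uX=9s\,X$. Applying $S_u$ to the first equation of (\ref{three}), and treating $Y$ likewise, we obtain (\ref{odd}).

\medskip
\noindent\underline{\bf Even $n$}

\smallskip
\noindent Here $k=l=1$ and $r=2s\geq4$. All our operators commute with $GL(r)$, under which $\theta_a$ and $P_a$ are vectors and $\bar P_a$ is a covector. We use the skew Cauchy formula $\Lambda(\mathbb C^r\otimes\UU)=\bigoplus_\lambda S_\lambda\mathbb C^r\otimes S_{\lambda'}\UU$, where $\lambda'$ is the transposed partition \cite{Wey}.

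This formula shows that the singlets of degree $8s$ in $\theta$ form the single $GL(r)$ module $(8^s)$. It also shows that the invariants linear in $u$, of degree $8s+1$, form the single module $\lambda=(8^s,1)$.

Multiplication by $\bar P$ gives three components, obtained by lowering one entry $\lambda_i$ by one. The quadratic Casimir of $GL(r)$ is $\sum_i\lambda_i(\lambda_i+r+1-2i)$. Comparing its values shows that ${\sf E}=\lambda_i+r-i$ on the component labeled by $i$:
\begin{center}
\begin{tabular}{||c c c c||}
\hline\hline
$i$ & Component & ${\sf E}$ & $\{D_u,S_u\}$\\
\hline
$s+1$ & $(8^s)$ & $s$ & $8s$\\
$s$ & $(8^{s-1},7,1)$ & $s+8$ & $8(s-1)$\\
$r$ & $(8^s,1,0,\dots,0,-1)$ & $0$ & $9s$\\
\hline\hline
\end{tabular}
\end{center}

The first component consists of the cochains $D_uG$, for which $S_uD_uG=8s\,G$. The operator $S_u$ annihilates the other two components, since they are not isomorphic to $(8^s)$.

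Write $X=X_0+D_uG$, with $X_0$ in the last two components. Then $S_uD_uX_0=-S_u\cO^{uu}$, and on $X_0$ the operator $S_uD_u$ has the two eigenvalues $8(s-1)$ and $9s$. Therefore
\begin{equation}
X_0=-\frac{(17s-8-S_uD_u)\,S_u\cO^{uu}}{72\,s\,(s-1)}\ .
\end{equation}
Similarly $Y=Y_0+D_vG'$, and (\ref{gauge}) sets $G'=-G$.

The last equation of (\ref{three}) now reads
\begin{equation}\label{mixed}
D_vX_0+D_uY_0+2\,D_vD_uG\equiv-\cO^{uv}\ .
\end{equation}
Apply $S_uS_v\Pi$ to it. The terms in $X_0$ and $Y_0$ drop out, because they have no component of type $(8^s)$. For the remaining term we have
\begin{equation}
S_uS_vD_vD_uG=\frac{\pa}{\pa\theta^m_a}\,E_{bb}\,\theta_a^m\,G=8s\,(8s+1)\,G\ .
\end{equation}
Removing the trace subtracts from this
\begin{equation}
\tfrac18\,(8\delta_{ab}-E_{ba})(8\delta_{ab}-E_{ab})\,G=s\,(s+8)\,G\ ,
\end{equation}
where we used $E_{aa}=8s$ and $E_{ba}E_{ab}=8s(s+8)$ on $G$. Hence $S_uS_v\Pi D_vD_uG=63s^2\,G$, and (\ref{mixed}) gives
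\begin{equation}
G=-\frac{S_uS_v\,\Pi\,\cO^{uv}}{126\,s^2}\ .
\end{equation}
Substituting in $\cQ_n=X_0+Y_0+(D_u-D_v)G$ proves (\ref{even}).

\end{document}
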